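\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\dgp}{d_{\mathrm{GP}}}
\newcommand{\dpr}{d_{\mathrm{Pr}}}
\newcommand{\dkf}{d_{\mathrm{KF}}}
\newcommand{\dg}[1]{\underline{\Box}_{#1}}
\newcommand{\law}{\mathcal{L}}

\title{A Short Proof of the Equivalence of the Gromov-Prohorov Metric
and Gromov's Box Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two metric measure spaces can be compared by embedding them into one metric
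space, or by parametrising them by one probability space. This leads to the
Gromov-Prohorov metric $\dgp$ and to Gromov's metrics $\dg{\lambda}$,
respectively. L\"ohr proved that $\dgp=\frac12\dg{1/2}$, using Strassen's
coupling theorem. We prove this identity directly from the definitions, without
quoting any coupling, duality or matching theorem. Its two sides turn out to be
the same double infimum of a Ky Fan distance, taken in the two possible orders.

As a by-product, Gromov's metrics can be computed from any fixed pair of
parametrisations by permuting subintervals of equal length.
\end{abstract}

\section{Introduction}

Limit theorems for random trees and graphs require a notion of distance between
spaces that carry both a metric and a measure from which points are sampled. The
usual setting is that of \textbf{metric measure spaces} (\textbf{mm-spaces}),
i.e.\ triples $\X=(X,d,\mu)$ with $\mu$ a Borel probability measure on a complete
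separable metric space $(X,d)$. Geometers mostly use Gromov's metrics
$\dg{\lambda}$ from \cite[Chapter~$3\frac12$]{Gro99}. Probabilists mostly use the
Gromov-Prohorov metric $\dgp$ of Greven, Pfaffelhuber and Winter, who showed in
\cite{GPW09} that it metrises the Gromov-weak topology. The two are linked by
L\"ohr's identity $\dgp=\frac12\dg{1/2}$ (\cite[Thm.~3.1]{Loh13}).

L\"ohr's proof and the later one by Janson (\cite[Props.~3.3 and~3.5]{Jan20})
follow the same plan. For one inequality, they quote Strassen's theorem
(\cite{Str65}) to get a coupling, and then parametrise this measure on the
product space. For the other, they define a distance on the disjoint union by a
formula, whose triangle inequality has to be checked case by case. Most of the
depth lies in the quoted theorem.

Here, we fix the parametrisations once and for all, and minimise a single Ky Fan
distance over embeddings and over permutations of subintervals. Minimising first
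over the permutations gives $\dgp$, by a finite counting argument. Minimising
first over the embeddings gives $\frac12\dg{1/2}$, by means of a shortest-path
metric, for which the triangle inequality is automatic. Thus the appeal to
Strassen's theorem, the measure on the product space and the case analysis all
disappear. Beyond elementary measure theory, we only use what the definitions
presuppose: the Prohorov distance is a metric, and parametrisations exist.

Section~\ref{s:def} fixes the notation and credits the ideas we borrow.
Section~\ref{s:proof} contains the proof, and Section~\ref{s:fixed} the
by-product on fixed parametrisations.

\section{Metrics on mm-spaces and on maps}\label{s:def}

Let $\X_i=(X_i,d_i,\mu_i)$, $i=1,2$, be mm-spaces and $I:=[0,1)$. We write $|S|$
for the Lebesgue measure of $S\subseteq I$, and $\law(\alpha)$ for the image of
Lebesgue measure under a measurable map $\alpha$ on $I$.

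\subsubsection*{Gromov-Prohorov metric}

\begin{definition}
The \textbf{Prohorov metric} on the probability measures on a separable metric
space $(X,d)$ is
\[ \dpr(\mu,\nu):=\inf\bigl\{\eps>0 : \mu(A)\le\nu(A^\eps)+\eps
   \text{ for all Borel sets }A\bigr\}, \]
with $A^\eps:=\{x : d(x,A)<\eps\}$. The \textbf{Gromov-Prohorov metric} is
\[ \dgp(\X_1,\X_2):=\inf_{f_1,f_2}
   \dpr\bigl(\mu_1\circ f_1^{-1},\,\mu_2\circ f_2^{-1}\bigr). \]
Here and below, $f_1,f_2$ range over the isometric embeddings of $X_1,X_2$ into
an arbitrary common separable metric space $(X,d)$.
\end{definition}

\subsubsection*{Gromov's metric $\dg{\lambda}$}

\begin{definition}
For $\lambda>0$ and $r_1,r_2\colon I^2\to\R$, let $\Box_\lambda(r_1,r_2)$ be the
infimum of all $\eps>0$ such that $|r_1-r_2|\le\eps$ on $S^2$ for some measurable
$S\subseteq I$ with $|I\setminus S|\le\lambda\eps$. A \textbf{parametrisation} of
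$\X_i$ is a measurable map $\vphi_i\colon I\to X_i$ with $\law(\vphi_i)=\mu_i$.
Every mm-space has one (\cite[Lem.~4.2]{Shi16}). With
$\vphi_i^*d_i(s,t):=d_i(\vphi_i(s),\vphi_i(t))$, \textbf{Gromov's metric} is
\[ \dg{\lambda}(\X_1,\X_2):=\inf_{\vphi_1,\vphi_2}
   \Box_\lambda(\vphi_1^*d_1,\,\vphi_2^*d_2), \]
where $\vphi_i$ ranges over the parametrisations of $\X_i$.
\end{definition}

\subsubsection*{Ky Fan metric and interval permutations}

\begin{definition}
The \textbf{Ky Fan distance} of measurable maps $\alpha,\beta$ from $I$ to a
separable metric space $(X,d)$ is
\[ \dkf(\alpha,\beta):=\inf\bigl\{\eps>0 :
   |\{d(\alpha,\beta)>\eps\}|\le\eps\bigr\}. \]
A \textbf{step map} is a map which, for some $n$, is constant on each of the
intervals $I_j:=[\frac{j-1}n,\frac jn)$, $j=1,\dots,n$. An \textbf{interval
permutation} is a bijection of $I$ which, for some $n$, permutes these intervals
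by translations. The letter $\sigma$ always ranges over interval permutations.
\end{definition}

The triangle inequality for $\dkf$ is a union bound. We recall the reason for the
following standard fact.

\begin{remark}[Step maps are dense]\label{r:dense}
Given $\alpha$ and $\delta>0$, separability yields points $z_1,\dots,z_m$ and
disjoint measurable sets $E_1,\dots,E_m\subseteq I$ of total measure at least
$1-\delta$ with $d(\alpha,z_i)\le\delta$ on $E_i$. Choose finite unions $U_i$ of
rational intervals $[p,q)$ with $\sum_i|E_i\triangle U_i|\le\delta$. Send $t$ to
$z_i$ for the first $i$ with $t\in U_i$, and to $z_1$ if there is none. This step
map has Ky Fan distance at most $2\delta$ from $\alpha$.
\end{remark}

\subsubsection*{Related arguments}

\begin{enumerate}
\item Closest to our proof is the work of Gadgil and Krishnapur. In
  \cite[Thm.~4.1]{GK11}, they treat $n$-point spaces with uniform measure and
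  compare $\dgp$, up to a factor of $2$, with a distance between matrices modulo
  permutations. They use a maximal metric and alternating chains, as we do.
  They define the Prohorov metric by couplings, however, so that Strassen's
  theorem is still needed to connect their result with the definition above.
\item Lemma~\ref{l:perm} is a form of Strassen's theorem, and its finite core is
  the classical augmenting path proof of the K\"onig-Hall theorem. The idea of
  reaching Strassen's theorem through matchings is Dudley's (\cite{Dud68}). What
  keeps the argument short here is that the permutation found for the step maps
  also acts on the original map and preserves its law exactly. No coupling has to
  be assembled, and no marginals have to be corrected.
\item Joining two spaces by bridges of half the distortion is standard for the
  Gromov-Hausdorff metric (\cite[Thm.~7.3.25]{BBI01}; see also
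  \cite[Prop.~6]{Mie09}). The metric in Lemma~\ref{l:emb} is the one of
  \cite{Loh13}, described by paths instead of a formula, and the easy half of
  that lemma is also as in \cite{Loh13}.
\item Step functions and interval permutations are used in the same way for the
  cut distance of graphons, see \cite{BCLSV08} and \cite[Sec.~6]{Jan13}. For
  $\dg{1}$, a description by optimal couplings is given by Nakajima in
  \cite{Nak22}.
\end{enumerate}

\section{Equivalence of $\dgp$ and $\dg{\lambda}$}\label{s:proof}

\begin{theorem}[L\"ohr]\label{t:main}
$\dgp=\frac12\dg{1/2}$.
\end{theorem}

\begin{proof}
Fix parametrisations $\vphi_i$ of $\X_i$. We apply Lemma~\ref{l:perm} below,
exchange the two infima, and apply Lemma~\ref{l:emb}:
\begin{equation}\label{e:main}
\begin{split}
\dgp(\X_1,\X_2)
 &=\inf_{f_1,f_2}\,\inf_\sigma\,
   \dkf(f_1\circ\vphi_1,\;f_2\circ\vphi_2\circ\sigma)\\
 &=\inf_\sigma\,\tfrac12\Box_{1/2}
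   \bigl(\vphi_1^*d_1,\,(\vphi_2\circ\sigma)^*d_2\bigr).
\end{split}
\end{equation}
Now take the infimum over $\vphi_1,\vphi_2$. Since $\vphi_2\circ\sigma$ is a
parametrisation and $\sigma$ may be the identity, the right-hand side becomes
$\frac12\dg{1/2}(\X_1,\X_2)$.
\end{proof}

\begin{corollary}
For all $\lambda>0$, the metric $\dg{\lambda}$ lies between $2\dgp$ and
$\frac1\lambda\dgp$. Hence it metrises the Gromov-weak topology, and
$\dgp\le\dg{1}\le2\dgp$.
\end{corollary}

\begin{proof}
By definition, $\dg{\lambda}$ is non-increasing and $\lambda\dg{\lambda}$ is
non-decreasing in $\lambda$. Compare with $\lambda=\frac12$.
\end{proof}

It remains to compute the two partial infima in \eqref{e:main}.

\begin{lemma}[Infimum over permutations]\label{l:perm}
For measurable maps $\alpha,\beta$ from $I$ to a separable metric space $(X,d)$,
\[ \inf_\sigma\dkf(\alpha,\beta\circ\sigma)
   =\dpr\bigl(\law(\alpha),\law(\beta)\bigr). \]
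\end{lemma}

\begin{proof}
``$\ge$'': The inclusion
$\{\alpha\in A\}\subseteq\{\beta\in A^\eps\}\cup\{d(\alpha,\beta)\ge\eps\}$ gives
$\dpr(\law(\alpha),\law(\beta))\le\dkf(\alpha,\beta)$, and
$\law(\beta\circ\sigma)=\law(\beta)$.

``$\le$'': By this bound and the triangle inequalities, each side of the claim
changes by at most $\dkf(\alpha,\alpha')+\dkf(\beta,\beta')$ when $\alpha,\beta$
are replaced by $\alpha',\beta'$. By Remark~\ref{r:dense}, we may thus assume that
$\alpha=x_j$ and $\beta=y_j$ on $I_j$, $j=1,\dots,n$.

Let $\eps>\dpr(\law(\alpha),\law(\beta))$ and write $j\to k$ if
$d(x_j,y_k)<\eps$. Permute the $y_k$ so that $B:=\{j : j\not\to j\}$ has as few
elements as possible. It suffices to show $\#B\le\eps n$.

Let $J$ be the set of indices reachable from $B$ by one or more arrows. Then
$J\cap B=\emptyset$. Otherwise, take a shortest walk $j_0\to\dots\to j_m$,
$m\ge1$, from $B$ to $B$. Its indices are distinct, except that possibly
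$j_m=j_0$. Pair $x_{j_{i-1}}$ with $y_{j_i}$ for $i=1,\dots,m$ and, if
$j_m\ne j_0$, pair $x_{j_m}$ with $y_{j_0}$. This removes $j_0$ from $B$ and adds
no index, contradicting minimality.

For $A:=\{x_j : j\in B\cup J\}$, the relation $y_k\in A^\eps$ implies $k\in J$.
Therefore
\[ \frac{\#B+\#J}{n}\le\law(\alpha)(A)\le\law(\beta)(A^\eps)+\eps
   \le\frac{\#J}{n}+\eps. \qedhere \]
\end{proof}

\begin{lemma}[Infimum over embeddings]\label{l:emb}
For parametrisations $\vphi_i$ of $\X_i$ and $r_i:=\vphi_i^*d_i$,
\[ \inf_{f_1,f_2}\dkf(f_1\circ\vphi_1,\,f_2\circ\vphi_2)
   =\tfrac12\Box_{1/2}(r_1,r_2). \]
\end{lemma}

\begin{proof}
The right-hand side is the infimum of the $\eps>0$ for which some measurable
$S\subseteq I$ satisfies
\begin{equation}\label{e:S}
|I\setminus S|\le\eps\qquad\text{and}\qquad|r_1-r_2|\le2\eps\ \text{ on }S^2.
\end{equation}

``$\ge$'': If $\dkf(f_1\circ\vphi_1,f_2\circ\vphi_2)<\eps$, then
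$S:=\{d(f_1\circ\vphi_1,f_2\circ\vphi_2)\le\eps\}$ satisfies \eqref{e:S} by the
triangle inequality.

``$\le$'': Let $S$ satisfy \eqref{e:S}. If it is empty, replace it by a singleton.
Make $X_1\uplus X_2$ a weighted graph by joining any $x,y\in X_i$ by an edge of
length $d_i(x,y)$, and $\vphi_1(s)$ to $\vphi_2(s)$ by a bridge of length $\eps$
for each $s\in S$. Let $d$ be the infimal length of finite paths. A path that
leaves $X_1$ over the bridge $s$ and next returns over the bridge $t$ spends at
least
\[ \eps+r_2(s,t)+\eps\ge r_1(s,t) \]
on this detour, so the direct edge in $X_1$ does no worse. Hence $d=d_1$ on $X_1$,
and likewise $d=d_2$ on $X_2$. As $d\ge\eps$ between the two parts, $d$ is a
separable metric for which the inclusions $f_1,f_2$ are isometric. Finally,
$d(\vphi_1,\vphi_2)\le\eps$ on $S$, so
$\dkf(f_1\circ\vphi_1,f_2\circ\vphi_2)\le\eps$.
\end{proof}

\section{Fixed parametrisations and coded trees}\label{s:fixed}

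Formula \eqref{e:main} says more than the theorem, because it holds for every
choice of $\vphi_1$ and $\vphi_2$. For $r\colon I^2\to\R$, put
$r^\sigma(s,t):=r(\sigma(s),\sigma(t))$.

\begin{proposition}
For all $\lambda>0$ and all parametrisations $\vphi_i$ of $\X_i$,
\[ \dg{\lambda}(\X_1,\X_2)=\inf_\sigma
   \Box_\lambda\bigl(\vphi_1^*d_1,\,(\vphi_2^*d_2)^\sigma\bigr). \]
\end{proposition}

\begin{proof}
For $\lambda=\frac12$, combine \eqref{e:main} with Theorem~\ref{t:main}. In
general, apply this case to the metrics $2\lambda d_i$ and use
$\Box_{1/2}(2\lambda r_1,2\lambda r_2)=2\lambda\,\Box_\lambda(r_1,r_2)$.
\end{proof}

\begin{example}[Trees coded by excursions]
A lower semi-continuous function $h\colon[0,1]\to[0,\infty)$ with $h(0)=0$ codes a
measure tree $\T_h$, see \cite[Sec.~4]{Loh13}. This tree comes with a
parametrisation that pulls its metric back to
$d_h(s,t)=h(s)+h(t)-2\inf_{[s\wedge t,\,s\vee t]}h$. For two such functions $h,g$,
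\eqref{e:main} reads
\[ \dgp(\T_h,\T_g)=\tfrac12\inf_\sigma\Box_{1/2}(d_h,d_g^\sigma). \]
Taking for $\sigma$ the identity recovers the bound
$\dgp(\T_h,\T_g)\le2\|h-g\|_\infty$ from \cite{Loh13}.
\end{example}

\end{document}
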